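\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rules}[theorem]{Rule}
\newtheorem{procedure}[theorem]{Procedure}
\numberwithin{equation}{section}

\def\ol#1{\overline{#1}}
\def\ot{\otimes}
\def\veps{\varepsilon}
\def\vphi{\varphi}
\def\X{\mathcal{X}}
\def\et#1{\tilde{e}_{#1}}
\def\ft#1{\tilde{f}_{#1}}

\title{Combinatorial $R$ matrices for one-row crystals \\
by folding : $C^{(1)}_n$ and $A^{(2)}_{2n-1}$ cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Hatayama, Kuniba, Okado and Takagi
which describes by column insertion the isomorphism
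$B_l\ot B_k\simeq B_k\ot B_l$ and the energy function for the one-row
crystals of $U'_q(C^{(1)}_n)$.
The isomorphism is identified with a restriction of the unique isomorphism
between two multiplicity-free $U_q(C_{n+1})$ crystals, and the energy, up to a
constant, with the first component of the highest weight.
The rule then needs to be verified only on words in two letters.
The theorem for $U'_q(A^{(2)}_{2n-1})$ follows from the same lemmas.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background}

At $q=0$ a quantum $R$ matrix leaves behind two pieces of combinatorial data:
a bijection $B\ot B'\to B'\ot B$ of finite crystals, and an integer-valued
function called the energy \cite{KMN}.
Nakayashiki and Yamada \cite{NY} computed both for the one-row crystals of type
$A$, and expressed the Kostka polynomials as generating functions of the energy.
The same bijections govern the motion and the collisions of solitons in
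cellular automata \cite{HKT}.

For the one-row crystals $B_l$ of types $C^{(1)}_n$ and $A^{(2)}_{2n-1}$
the answer was found by Hatayama, Kuniba, Okado and Takagi \cite{HKOT1},
in terms of Baker's symplectic column insertion \cite{B}.
The twisted case is the easier one, because there $B_l\ot B_k$ is
multiplicity-free as a $U_q(C_n)$ crystal.
In type $C^{(1)}_n$ it is not.
The proof in \cite{HKOT1} therefore sorts the relevant $U_q(C_n)$ highest
elements into two families, and finds their images and energies by following
long strings of Kashiwara operators.
It then computes the insertion tableaux of both sides, region by region in the
parameters, in an appendix.
A further argument with operators compares $B_l\ot B_k$ with
$B_{l-2}\ot B_{k-2}$.
The rule was extended to the other nonexceptional types in \cite{HKOT2},
where the $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$ cases are deduced from the
$C^{(1)}_n$ theorem.

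Later work related the affine types to one another.
Kuniba, Okado, Takagi and Yamada obtained a birational $R$ of type $D^{(1)}_n$
\cite{KOTY1} and specialized it to $A^{(2)}_{2n-1}$ and $C^{(1)}_n$
\cite{KOTY2}.
Fourier, Okado and Schilling \cite[Section 4.3]{FOS} realized the $C^{(1)}_n$
crystals inside those of type $A^{(2)}_{2n+1}$ by folding the Dynkin diagram.
The principle that $R$ matrices and energy functions restrict to folded or
virtual crystals appears in \cite{OSS,NS}.
Closed formulas for the energy on tensor squares are given in \cite{Han}.

\subsection{Present work}

The multiplicities already occur in $B_2\ot B_1$.
With rows written in brackets, the $C^{(1)}_n$ isomorphism sends
\[
[0\,\ol{0}]\ot[1]\mapsto[1]\ot[1\,\ol{1}],\qquad
[1\,1]\ot[\ol{1}]\mapsto[1]\ot[0\,\ol{0}].
\]
All four elements are $U_q(C_n)$ highest and have the same weight,
so $U_q(C_n)$ cannot tell which goes to which.
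The ambiguity disappears when the padding symbols $0,\ol{0}$ are treated as
letters for $U_q(C_{n+1})$ and are allowed to occur in unequal numbers.
Then $B_l$ lies in an irreducible $U_q(C_{n+1})$ crystal $V_l$, and
$V_l\ot V_k$ is multiplicity-free.
So there is exactly one $U_q(C_{n+1})$ isomorphism
$R:V_l\ot V_k\to V_k\ot V_l$.
We show that the insertion rule and the $C^{(1)}_n$ isomorphism are both
restrictions of $R$.
This proves the theorem of \cite{HKOT1} for all $l,k\ge1$ and $n\ge2$, without
listing any $U_q(C_n)$ highest element.

Section \ref{sec:def} fixes the notation, and Section \ref{sec:rule} states the
rule and the theorem.
Besides the basic theory of $U_q(C_{n+1})$ crystals, two published results are
quoted there.
Fact \ref{fact:R} is the general existence and uniqueness of the combinatorial
$R$ matrix. It gives no formula, and the statements in \cite{HKOT1} presuppose
it for both types.
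We use the existence part in type $A^{(2)}_{2n+1}$.
Fact \ref{fact:theta} concerns words of length three, and replaces Baker's
theorem on the insertion of arbitrary tableaux.

Section \ref{sec:proof} contains the proof.
Several of its ideas come from earlier work.
The inclusion $B_l\subset V_l$ is introduced in \cite{HKOT1} to define the
insertion, and Lemma \ref{lem:twisted} adapts the treatment of the twisted case
given there.
Lemma \ref{lem:insert} is a two-row case of the insertion theory of Baker
\cite{B} and Lecouvey \cite{Le}, proved by the usual argument on factors of
words.
Lemma \ref{lem:fold} is the one-row case of the folding mentioned above.
What we add is the deduction of the $C^{(1)}_n$ rule from these ingredients.
The link is Lemma \ref{lem:pad}, which splits the addition of
$(0,\ol{0})$ pairs into two multiplications of words.
All the lemmas are proved in full.

In Section \ref{sec:A} the $A^{(2)}_{2n-1}$ theorem is read off from the same
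lemmas.

\section{Definitions}
\label{sec:def}

\subsection{Crystals of words}
\label{subsec:words}

Since $0$ will be a letter, we call a Kashiwara operator \emph{undefined} where
it vanishes.
Identities between operators include the assertion that both sides have the
same domain.
As usual $\veps_i(b)$ and $\vphi_i(b)$ count how many times $\et{i}$ and
$\ft{i}$ can be applied to $b$.
On $b\ot b'$ we use the convention
\begin{equation}\label{eq:tensor}
\begin{array}{l}
\et{i}\text{ acts on the left factor if }\vphi_i(b)\ge\veps_i(b'),
\text{ and otherwise on the right,}\\
\ft{i}\text{ acts on the left factor if }\vphi_i(b)>\veps_i(b'),
\text{ and otherwise on the right.}
\end{array}
\end{equation}

Fix $n\ge2$.
Let $\X=\{0<1<\cdots<n<\ol{n}<\cdots<\ol{1}<\ol{0}\}$ be the crystal of the
vector representation of $U_q(C_{n+1})$, with nodes labelled $0,1,\ldots,n$:
\[
0\xrightarrow{\,0\,}1\xrightarrow{\,1\,}\cdots\xrightarrow{n-1}n
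\xrightarrow{\,n\,}\ol{n}\xrightarrow{n-1}\cdots\xrightarrow{\,1\,}\ol{1}
\xrightarrow{\,0\,}\ol{0}.
\]
A word in $\X$ is regarded as the tensor product of its letters, and the
Kashiwara operators on words are written $E_i,F_i$ $(0\le i\le n)$.
The weight of a word is $(d_0,\ldots,d_n)$, where $d_i$ is the number of $i$'s
minus the number of $\ol{i}$'s.

We recall the basic theory \cite{KN}.
The connected component $B(w)$ of a word $w$ has a unique \emph{highest} word,
on which no $E_i$ is defined, and a unique \emph{lowest} word, on which no
$F_i$ is defined.
Their weights are negatives of each other.
Two components are isomorphic exactly when their highest words have the same
weight, and the isomorphism is then unique.
Put
\[
h(w)=\text{the component $d_0$ of the weight of the highest word of }B(w).
\]
Write $w\equiv w'$ if an isomorphism $B(w)\to B(w')$ sends $w$ to $w'$.
In that case $h(w)=h(w')$.
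Also $vwv'\equiv vw'v'$ for any words $v,v'$, because a tensor product of
isomorphisms is an isomorphism.

\subsection{\mathversion{bold}$A^{(2)}_{2n+1}$ and $C^{(1)}_n$ crystals}

For $l\ge0$ let $V_l$ be the set of one-row tableaux
$[\alpha_1\cdots\alpha_l]$ with $\alpha_1\le\cdots\le\alpha_l$ in $\X$.
We identify such a row with the word $\alpha_l\cdots\alpha_1$, and
$b_1\ot b_2$ with the concatenation of the two words.
Then $V_l=B(0^l)$ \cite{KN}.
Let $x_i$ and $\ol{x}_i$ be the numbers of $i$'s and $\ol{i}$'s in a row.
For $i<n$, the operator $E_i$ changes one $i+1$ into $i$ if
$x_{i+1}>\ol{x}_{i+1}$, and one $\ol{i}$ into $\ol{i+1}$ otherwise.
The operator $E_n$ changes one $\ol{n}$ into $n$.
An operator is undefined when the letter to be changed is absent.
With $(x)_+=\max(x,0)$ and $x_{n+1}=\ol{x}_{n+1}=0$ one has
\begin{equation}\label{eq:eps}
\veps_i=\ol{x}_i+(x_{i+1}-\ol{x}_{i+1})_+,\qquad
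\vphi_i=x_i+(\ol{x}_{i+1}-x_{i+1})_+\qquad(0\le i\le n).
\end{equation}

Let $\sigma$ be the involution of $V_l$ that exchanges $x_0$ and $\ol{x}_0$.
It commutes with $E_1,\ldots,E_n$.
Introduce a new node $0'$ by $E_{0'}=\sigma E_0\sigma$ and
$F_{0'}=\sigma F_0\sigma$.
Thus
\begin{equation}\label{eq:two}
\begin{array}{c|cc}
 & x_1>\ol{x}_1 & x_1\le\ol{x}_1\\ \hline
E_0 & 1\to0 & \rule{0pt}{13pt}\ol{0}\to\ol{1}\\
E_{0'} & 1\to\ol{0} & 0\to\ol{1}
\end{array}
\qquad\qquad
\begin{array}{l}
\veps_{0'}=x_0+(x_1-\ol{x}_1)_+,\\[2pt]
\vphi_{0'}=\ol{x}_0+(\ol{x}_1-x_1)_+.
\end{array}
\end{equation}
With the nodes $0',0,1,\ldots,n$, the set $V_l$ is the
$U'_q(A^{(2)}_{2n+1})$ crystal of \cite{KKM}.
Its affine node is $0'$, and all other labels are one less than the customary
ones.

The $U'_q(C^{(1)}_n)$ crystal of \cite{KKM,HKKOT}, in the tableau notation of
\cite{HKOT1}, is
\[
B_l=\{b\in V_l\mid x_0=\ol{x}_0\}.
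\]
Its operators are $\et{i}=E_i$ for $1\le i\le n$, and at the affine node $0$
\begin{equation}\label{eq:e0}
\et{0}:\quad
\begin{cases}
1,1\to0,\ol{0}&\text{if }x_1\ge\ol{x}_1+2,\\
1\to\ol{1}&\text{if }x_1=\ol{x}_1+1,\\
0,\ol{0}\to\ol{1},\ol{1}&\text{if }x_1\le\ol{x}_1.
\end{cases}
\end{equation}
The operators $\ft{i}$ are the partial inverses.
Counting steps in (\ref{eq:e0}) shows that the string lengths for $\et{0}$ and
$\ft{0}$ are again given by (\ref{eq:eps}) with $i=0$.

\subsection{\mathversion{bold}The combinatorial $R$ matrix and the energy}

The following is a case of the general theory of finite affine crystals.
See \cite[Section 4]{KMN} and \cite{AK}, or the summary in
\cite[Section 2]{OSS}.

\begin{fact}\label{fact:R}
Let $l,k\ge1$, and let $(B,B')$ be the pair $(V_l,V_k)$ of type
$A^{(2)}_{2n+1}$ or the pair $(B_l,B_k)$ of type $C^{(1)}_n$.
There is a unique isomorphism of affine crystals $\iota:B\ot B'\to B'\ot B$.
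There is also a function $H:B\ot B'\to\mathbb{Z}$, unique up to an additive
constant, with the following property.
The nonaffine operators preserve $H$, and if the raising operator $e$ at the
affine node is defined on $b$, then
\begin{equation}\label{eq:H}
H(eb)-H(b)=
\begin{cases}
1&\text{if $e$ acts on the left factor of both $b$ and $\iota(b)$},\\
-1&\text{if $e$ acts on the right factor of both $b$ and $\iota(b)$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
\end{fact}

Such an $H$ is called an \emph{energy function}.
In type $C^{(1)}_n$ the constant is fixed, as in \cite{HKOT1}, by
\begin{equation}\label{eq:normC}
H([1^l]\ot[2^k])=0.
\end{equation}

\section{Description of the isomorphism and energy by insertion}
\label{sec:rule}

\subsection{Column insertion and reverse bumping}

Define a map $\theta$ on certain words of length three as follows.
Greek letters range over $\X$, the letter $x$ is unbarred, and in the first
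two lines $(\alpha,\gamma)$ must not be of the form $(x,\ol{x})$.
\begin{equation}\label{eq:theta}
\begin{array}{lcll}
\alpha\,\gamma\,\beta&\mapsto&\gamma\,\alpha\,\beta
 &\text{if }\alpha<\beta\le\gamma,\\
\beta\,\gamma\,\alpha&\mapsto&\beta\,\alpha\,\gamma
 &\text{if }\alpha\le\beta<\gamma,\\
x\,\ol{x}\,\beta&\mapsto&\ol{x-1}\;(x-1)\;\beta
 &\text{if }x\le\beta\le\ol{x},\ x\ne0,\\
\beta\,\ol{x}\,x&\mapsto&\beta\;(x+1)\;\ol{x+1}
 &\text{if }x<\beta<\ol{x},\ x\ne n.
\end{array}
\end{equation}
These are the symplectic Knuth relations \cite{LLT,Li,Le}.
We quote \cite[Lemma 3.2.2]{Le} and the paragraph preceding it, with the
letters lowered by one.

\begin{fact}\label{fact:theta}
The words on the left of {\rm(\ref{eq:theta})} form the component $B(010)$,
and $\theta$ is the crystal isomorphism $B(010)\to B(001)$.
\end{fact}

A tableau with columns $C_1,\ldots,C_s$ of height at most two, numbered from
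the left, has the word $C_s\cdots C_1$, each column being read downwards.
To \emph{insert} a letter, write it at the right end of this word and let it
travel through $C_1,C_2,\ldots$ in turn.
If the travelling letter is $\beta$, the next step is as follows.
\begin{itemize}
\item At a column $\alpha\gamma$, replace the factor $\alpha\gamma\beta$ by
$\theta(\alpha\gamma\beta)=\beta'\alpha'\gamma'$.
The column is now $\alpha'\gamma'$, and $\beta'$ travels on.
\item At a one-box column $\alpha\ge\beta$, the letter $\beta$ becomes the
column and $\alpha$ travels on.
\item At a one-box column $\alpha<\beta$, form the column $\alpha\beta$ and stop.
\item If no column is left, make $\beta$ a new column and stop.
\end{itemize}
Only the first kind of step changes the word.
The others change its division into columns.

\emph{Reverse bumping} from a row detaches the letter in the last box of that
row, and sends it back through the columns to the left of the box, that is,
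rightwards in the word.
A travelling letter $\beta$ passes a two-box column by $\theta^{-1}$.
At a one-box column $\alpha\le\beta$ it becomes the column, and $\alpha$
travels on.
The letter that reaches the right end of the word is bumped out.
These steps are the cases 1a, 2a, 1b--5b and 1c--5c of
\cite[Section 3.1]{HKOT1}, written on words.

\begin{procedure}\label{proc}
Let $c_1\ot c_2\in V_l\ot V_k$.
Insert the letters of the word of $c_2$, from left to right, into $c_1$.
Let $m$ be the length of the second row of the resulting tableau.
Reverse bump $l-m$ times from the first row, and then $m$ times from the
second.
Let $c'_2$ be the row that remains, and put $c'_1=[w_1\cdots w_l]$, where
$w_j$ is the $j$-th letter bumped out.
\end{procedure}

That the procedure can be carried out on the elements to which we apply it is
part of what will be proved.

\subsection{\mathversion{bold}Main theorem : $C^{(1)}_n$ case}

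\begin{rules}\label{rule:C}
For $b_1\ot b_2\in B_l\ot B_k$, let $z$ be the smaller of the numbers of $0$'s
in $b_1$ and in $b_2$.
Delete $z$ letters $0$ and $z$ letters $\ol{0}$ from each row.
This leaves rows $c_1,c_2$ of lengths $l'=l-2z$ and $k'=k-2z$.
Apply Procedure \ref{proc} to $c_1\ot c_2$, obtaining $m$, $c'_2$ and $c'_1$.
Put
\[
b'_2=[0^z\,c'_2\,\ol{0}^{\,z}],\qquad b'_1=[0^z\,c'_1\,\ol{0}^{\,z}].
\]
\end{rules}

\begin{theorem}[{\cite[Theorem 3.4]{HKOT1}}]\label{th:C}
For all $l,k\ge1$ and $b_1\ot b_2\in B_l\ot B_k$, Rule \ref{rule:C} is well
defined, and the $U'_q(C^{(1)}_n)$ isomorphism and energy function satisfy
\[
\iota(b_1\ot b_2)=b'_2\ot b'_1,\qquad H(b_1\ot b_2)=\min(l',k')-m.
\]
\end{theorem}

\begin{example}
Take $[0\,1\,2\,\ol{0}]\ot[0\,\ol{1}\,\ol{0}]\in B_4\ot B_3$.
Here $z=1$, and $c_1\ot c_2=[1\,2]\ot[\ol{1}]$ is the word $2\,1\,\ol{1}$.
Insertion forms the column $1\,\ol{1}$, so $m=1$.
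Reverse bumping uses $\theta^{-1}(2\,1\,\ol{1})=2\,\ol{0}\,0$, and gives
$w_1=0$, $w_2=\ol{0}$ and $c'_2=[2]$.
The image is $[0\,2\,\ol{0}]\ot[0\,0\,\ol{0}\,\ol{0}]$ and the energy is $0$.
\end{example}

\section{\mathversion{bold}Proof : $C^{(1)}_n$ case}
\label{sec:proof}

Section \ref{subsec:high} defines the map $R$.
Sections \ref{subsec:pad} and \ref{subsec:insert} show that the operations in
Rule \ref{rule:C} compute $R$ and $h$.
Only $U_q(C_{n+1})$ is involved up to that point, and $l$ or $k$ may be zero.
Section \ref{subsec:affine} identifies $R$ and $h$ with the affine isomorphism
and energy, and Section \ref{subsec:end} puts the two halves together.

\subsection{\mathversion{bold}Highest elements of $V_l\ot V_k$}
\label{subsec:high}

\begin{lemma}\label{lem:high}
The highest elements of $V_l\ot V_k$ are
\[
u_{z,m}=[0^l]\ot[0^{k-m-z}\,1^m\,\ol{0}^{\,z}]
\qquad(z,m\ge0,\ z+m\le\min(l,k)).
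\]
There is a unique $U_q(C_{n+1})$ crystal isomorphism
$R:V_l\ot V_k\to V_k\ot V_l$, and $R(b)$ is the only element of $V_k\ot V_l$
with $R(b)\equiv b$. Moreover
\begin{equation}\label{eq:Ru}
R(u_{z,m})=[0^k]\ot[0^{l-m-z}\,1^m\,\ol{0}^{\,z}],\qquad
h(u_{z,m})=l+k-2z-m.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:tensor}), $b_1\ot b_2$ is highest exactly when $b_1=[0^l]$ and
$\veps_i(b_2)\le l\delta_{i0}$ for all $i$.
By (\ref{eq:eps}), the conditions with $i\ge1$ say that $b_2$ contains only
$0$, $1$ and $\ol{0}$, and the one with $i=0$ says $\ol{x}_0+x_1\le l$.
This gives the list.
The weights $(l+k-2z-m,\,m,\,0,\ldots,0)$ are distinct, and the set of them is
symmetric in $l$ and $k$.
The rest follows from Section \ref{subsec:words}.
\end{proof}

\subsection{\mathversion{bold}Adding the letters $0$ and $\ol{0}$}
\label{subsec:pad}

Define $\rho,\rho':V_l\ot V_k\to V_{l+1}\ot V_{k+1}$ by
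\[
\rho(b_1\ot b_2)=[0\,b_1]\ot[b_2\,\ol{0}],\qquad
\rho'(b_1\ot b_2)=[b_1\,\ol{0}]\ot[0\,b_2].
\]
Their composite adds a pair $(0,\ol{0})$ to each row.

\begin{lemma}\label{lem:pad}
The map $\rho$ commutes with $E_i,F_i$ $(0\le i\le n)$, and
\[
R\rho=\rho R,\qquad R\rho'=\rho'R,\qquad
h(\rho b)=h(b),\qquad h(\rho'b)=h(b)+2.
\]
\end{lemma}

\begin{proof}
As words, $\rho(b_1\ot b_2)=b_1\,0\,\ol{0}\,b_2$ and $\rho'(b)=\ol{0}\,b\,0$.
No $E_i$ or $F_i$ is defined on $0\,\ol{0}$, so this word is a component
isomorphic to that of the empty word.
Hence $\rho$ commutes with the operators and $\rho b\equiv b$.
In particular $h(\rho b)=h(b)$.
From $Rb\equiv b$ we get $\rho Rb\equiv\rho b$ and
$\ol{0}\,(Rb)\,0\equiv\ol{0}\,b\,0$.
By Lemma \ref{lem:high} these are the two commutation relations with $R$.

Let $w$ be any word.
Since $\veps_i(0)=0$ for all $i$, we have $E_i(w\,0)=(E_iw)\,0$.
So the highest word of $B(w\,0)$ is that of $B(w)$ followed by $0$, and
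$h(w\,0)=h(w)+1$.
Dually $F_i(\ol{0}\,w)=\ol{0}\,(F_iw)$, and the same argument with lowest words
gives $h(\ol{0}\,w)=h(w)+1$.
Thus $h(\rho'b)=h(b)+2$.
\end{proof}

\subsection{\mathversion{bold}Column insertion and the map $R$}
\label{subsec:insert}

Call $c_1\ot c_2$ \emph{reduced} if $c_1$ has no $0$ or $c_2$ has no $\ol{0}$,
that is, if it is not in the image of $\rho$.

\begin{lemma}\label{lem:insert}
If $c\in V_l\ot V_k$ is reduced, then Procedure \ref{proc} can be carried out
on $c$, and
\[
c'_2\ot c'_1=R(c),\qquad h(c)=l+k-m.
\]
\end{lemma}

\begin{proof}
If $z\ge1$ then $u_{z,\mu}=\rho(u_{z-1,\mu})$, so by Lemma \ref{lem:pad} the
whole component of $u_{z,\mu}$ lies in the image of $\rho$.
Hence $c=\Phi u$, where $\Phi$ is a product of $F_i$'s and
$u=u_{0,\mu}=0^l\,1^\mu\,0^{k-\mu}$ for some $\mu\le\min(l,k)$.

Run the procedure on $u$.
The only instances of $\theta$ that occur are $011\mapsto101$ and
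$010\mapsto001$.
Each inserted $1$ lengthens the second row, and each inserted $0$ the first,
so we reach the tableau with rows $0^{l+k-\mu}$ and $1^\mu$.
Reverse bumping produces $l-\mu$ letters $0$, then $\mu$ letters $1$, and
leaves $[0^k]$.
By (\ref{eq:Ru}) the result is $R(u)$.

Now view the procedure as acting on a single word of length $l+k$, in which the
letters not yet inserted, or already bumped out, stand at the right end.
It starts from the word of $c_1\ot c_2$ and finishes with that of
$c'_2\ot c'_1$.
A step that inspects letters looks at a factor of length two or three, whose
position is determined by the earlier steps.
Whether the step is possible, and of which kind it is, depends only on the
component of that factor.
Indeed the words $\alpha\beta$ with $\alpha\ge\beta$ form $B(00)$, and the
domains of $\theta$ and $\theta^{-1}$ are $B(010)$ and $B(001)$.
Every step either keeps the word or applies $\theta^{\pm1}$ to the factor.

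By (\ref{eq:tensor}), applying $F_i$ to a word either fixes a given factor or
applies $F_i$ to it, so the factor stays in its component.
By Fact \ref{fact:theta}, $F_i$ also commutes with the application of
$\theta^{\pm1}$ to that factor.
It follows by induction on the steps that the procedure makes the same steps,
at the same positions, on $\Phi u$ as on $u$, and that each intermediate word
for $\Phi u$ is $\Phi$ of the one for $u$.
Therefore $m=\mu$, the final word is $\Phi R(u)=R(c)$, and
$h(c)=h(u)=l+k-m$.
\end{proof}

\subsection{The affine nodes}
\label{subsec:affine}

Let $l,k\ge1$. On a tensor product we write $\sigma$ for $\sigma\ot\sigma$.

\begin{lemma}\label{lem:twisted}
The map $R$ is the isomorphism of $U'_q(A^{(2)}_{2n+1})$ crystals,
it commutes with $\sigma$, and $h$ is an energy function on $V_l\ot V_k$.
\end{lemma}

\begin{proof}
The isomorphism of Fact \ref{fact:R} commutes with $E_0,\ldots,E_n$, so it is
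$R$.
On rows, and hence on their tensor products, $\sigma$ interchanges $E_0$ with
$E_{0'}$ and commutes with $E_1,\ldots,E_n$.
Thus $\sigma R\sigma$ also commutes with $E_0,\ldots,E_n$, and it too is $R$.

Let $H$ be an energy function.
Then $H-h$ is constant on each $U_q(C_{n+1})$ component.
The left factors of $u_{z,m}$ and $R(u_{z,m})$ have $\vphi_{0'}=0$.
In each of the following two situations both right factors have
$\veps_{0'}>0$, so $E_{0'}$ acts on the right in both elements and lowers $H$
by one.
\begin{itemize}
\item If $m\ge1$, then $E_{0'}$ changes a $1$ into $\ol{0}$, and
$E_{0'}u_{z,m}=u_{z+1,m-1}$.
\item If $m=0$ and $z<\min(l,k)$, then $E_{0'}$ changes a $0$ into $\ol{1}$.
The product $E_1\cdots E_{n-1}E_nE_{n-1}\cdots E_1$ turns this $\ol{1}$ into
$1$, so $E_{0'}u_{z,0}$ lies in the component of $u_{z,1}$.
\end{itemize}
By (\ref{eq:Ru}), either move also lowers $h$ by one.
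The moves join $(z,m)$ to $(z+m,0)$, and $(z,0)$ to $(z+1,0)$ through $(z,1)$.
So they connect all the components, and $H-h$ is constant.
\end{proof}

\begin{lemma}\label{lem:fold}
The map $R$ restricts to the isomorphism $B_l\ot B_k\to B_k\ot B_l$ of
$U'_q(C^{(1)}_n)$ crystals, and $h$ restricts to an energy function.
\end{lemma}

\begin{proof}
The set $B_l\ot B_k$ consists of the fixed points of $\sigma$.
By Lemma \ref{lem:twisted}, $R$ maps it onto $B_k\ot B_l$.

Comparing (\ref{eq:two}) with (\ref{eq:e0}) gives $\et{0}=E_0E_{0'}$ on a
single row of $B_l$ or $B_k$.
On such a row $x_0=\ol{x}_0$, so the three operators $\et{0}$, $E_0$, $E_{0'}$
have the same string lengths.
Consequently (\ref{eq:tensor}) selects the same factor of a tensor product for
$\et{0}$ as for $E_{0'}$.
By (\ref{eq:eps}) and (\ref{eq:two}), $E_{0'}$ changes neither $\veps_0$ nor
$\vphi_0$ of a row, so a subsequent $E_0$ selects that factor again.
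Hence on $B_l\ot B_k$ and on $B_k\ot B_l$
\[
\et{0}=E_0E_{0'},\quad\text{and $\et{0}$ acts on the same factor as $E_{0'}$.}
\]
It follows that $R$ commutes with $\et{0}$, as it does with $\et{i}=E_i$ for
$i\ge1$.
Finally, $h$ is preserved by $E_0,\ldots,E_n$, so $h(\et{0}b)=h(E_{0'}b)$.
The relation (\ref{eq:H}) for $h$ and $E_{0'}$, proved in Lemma
\ref{lem:twisted}, is therefore the relation (\ref{eq:H}) for $h$ and $\et{0}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:C}}
\label{subsec:end}

\begin{proof}
By Lemma \ref{lem:fold}, $\iota$ is the restriction of $R$, and $H-h$ is
constant.
Inserting $2^k$ into $[1^l]$ gives a second row of length $\min(l,k)$, so
$h([1^l]\ot[2^k])=\max(l,k)$ by Lemma \ref{lem:insert}.
The normalization (\ref{eq:normC}) thus means
\[
H=h-\max(l,k).
\]

In Rule \ref{rule:C} one of $c_1,c_2$ contains neither $0$ nor $\ol{0}$, so
$c=c_1\ot c_2$ is reduced, and $b_1\ot b_2=(\rho\rho')^zc$.
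By Lemmas \ref{lem:insert} and \ref{lem:pad} the rule is well defined, and
\[
b'_2\ot b'_1=(\rho\rho')^zR(c)=R(b_1\ot b_2),\qquad
h(b_1\ot b_2)=l'+k'-m+2z.
\]
Subtracting $\max(l,k)=\max(l',k')+2z$ gives
$H(b_1\ot b_2)=\min(l',k')-m$.
\end{proof}

\section{\mathversion{bold}$U'_q(A^{(2)}_{2n-1})$ crystal case}
\label{sec:A}

\subsection{\mathversion{bold}Main theorem : $A^{(2)}_{2n-1}$ case}

We keep our labels, so the algebra is $A^{(2)}_{2n+1}$ with $n\ge2$ and the
crystal is $V_l$.
Raising every letter by one and writing $n$ for $n+1$ gives the notation of
\cite[Section 5]{HKOT1} for $A^{(2)}_{2n-1}$.
The energy is now normalized by $H([0^l]\ot[\ol{0}^{\,k}])=0$.

\begin{rules}\label{rule:A}
For $b_1\ot b_2\in V_l\ot V_k$, let $z$ be the smaller of the number of $0$'s
in $b_1$ and the number of $\ol{0}$'s in $b_2$.
Delete $z$ letters $0$ from $b_1$ and $z$ letters $\ol{0}$ from $b_2$.
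This leaves rows $c_1,c_2$ of lengths $l'=l-z$ and $k'=k-z$.
Apply Procedure \ref{proc} to $c_1\ot c_2$, and put
$b'_2=[0^z\,c'_2]$ and $b'_1=[c'_1\,\ol{0}^{\,z}]$.
\end{rules}

\begin{theorem}[{\cite[Theorem 5.2]{HKOT1}}]\label{th:A}
For all $l,k\ge1$ and $b_1\ot b_2\in V_l\ot V_k$, Rule \ref{rule:A} is well
defined, and the $U'_q(A^{(2)}_{2n+1})$ isomorphism and energy function satisfy
\[
\iota(b_1\ot b_2)=b'_2\ot b'_1,\qquad H(b_1\ot b_2)=2\min(l',k')-m.
\]
\end{theorem}

\subsection{\mathversion{bold}Proof : $A^{(2)}_{2n-1}$ case}

\begin{proof}
By Lemma \ref{lem:twisted}, $\iota=R$ and $H-h$ is constant.
Cancelling factors $0\,\ol{0}$ shows that $[0^l]\ot[\ol{0}^{\,k}]$ is
equivalent under $\equiv$ to a single row of length $|l-k|$.
Hence $H=h-|l-k|$.
In Rule \ref{rule:A} the element $c=c_1\ot c_2$ is reduced, and
$b_1\ot b_2=\rho^zc$.
By Lemmas \ref{lem:insert} and \ref{lem:pad} the rule is well defined, and
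\[
b'_2\ot b'_1=\rho^zR(c)=R(b_1\ot b_2),\qquad h(b_1\ot b_2)=l'+k'-m.
\]
Subtracting $|l-k|=|l'-k'|$ gives the formula for $H$.
\end{proof}

\begin{remark}
In \cite{HKOT1} the insertion for the twisted case takes place in an alphabet
with one more pair of letters at its two ends.
By Lemma \ref{lem:insert} every step that occurs is already available in $\X$.
So the extra letters never appear, and the two versions of the rule agree.
\end{remark}

\begin{thebibliography}{KOTY2}

\bibitem[AK]{AK}
T.~Akasaka and M.~Kashiwara,
Finite-dimensional representations of quantum affine algebras,
Publ. RIMS {\bf 33} (1997) 839--867.

\bibitem[B]{B}
T.~H.~Baker,
An insertion scheme for $C_n$ crystals,
in \emph{Physical Combinatorics}, Progr. Math. {\bf 191},
Birkh\"auser (2000) 1--48.

\bibitem[FOS]{FOS}
G.~Fourier, M.~Okado and A.~Schilling,
Kirillov--Reshetikhin crystals for nonexceptional types,
Adv. Math. {\bf 222} (2009) 1080--1116; arXiv:0810.5067.

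\bibitem[H]{Han}
S.~Han,
Local energy, character formulas and higher level Rogers--Ramanujan type
identities in classical affine types, arXiv:2607.20934.

\bibitem[HKKOT]{HKKOT}
G.~Hatayama, Y.~Koga, A.~Kuniba, M.~Okado and T.~Takagi,
Finite crystals and paths,
Adv. Stud. Pure Math. {\bf 28} (2000) 113--132.

\bibitem[HKOT1]{HKOT1}
G.~Hatayama, A.~Kuniba, M.~Okado and T.~Takagi,
Combinatorial $R$ matrices for a family of crystals:
$C^{(1)}_n$ and $A^{(2)}_{2n-1}$ cases,
in \emph{Physical Combinatorics}, Progr. Math. {\bf 191},
Birkh\"auser (2000) 105--139; arXiv:math/9909068.

\bibitem[HKOT2]{HKOT2}
G.~Hatayama, A.~Kuniba, M.~Okado and T.~Takagi,
Combinatorial $R$ matrices for a family of crystals:
$B^{(1)}_n$, $D^{(1)}_n$, $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$ cases,
J. Algebra {\bf 247} (2002) 577--615; arXiv:math/0012247.

\bibitem[HKT]{HKT}
G.~Hatayama, A.~Kuniba and T.~Takagi,
Soliton cellular automata associated with crystal bases,
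Nucl. Phys. B {\bf 577} (2000) 619--645.

\bibitem[KKM]{KKM}
S.-J.~Kang, M.~Kashiwara and K.~C.~Misra,
Crystal bases of Verma modules for quantum affine Lie algebras,
Compositio Math. {\bf 92} (1994) 299--325.

\bibitem[KMN]{KMN}
S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and
A.~Nakayashiki,
Affine crystals and vertex models,
Int. J. Mod. Phys. A {\bf 7}, Suppl. 1A (1992) 449--484.

\bibitem[KN]{KN}
M.~Kashiwara and T.~Nakashima,
Crystal graphs for representations of the $q$-analogue of classical Lie
algebras, J. Algebra {\bf 165} (1994) 295--345.

\bibitem[KOTY1]{KOTY1}
A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
Geometric crystal and tropical $R$ for $D^{(1)}_n$,
Int. Math. Res. Not. (2003) 2565--2620; arXiv:math/0208239.

\bibitem[KOTY2]{KOTY2}
A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
Tropical $R$ and tau functions,
Commun. Math. Phys. {\bf 245} (2004) 491--517; arXiv:math/0303088.

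\bibitem[LLT]{LLT}
A.~Lascoux, B.~Leclerc and J.-Y.~Thibon,
Crystal graphs and $q$-analogues of weight multiplicities for the root system
$A_n$, Lett. Math. Phys. {\bf 35} (1995) 359--374.

\bibitem[Le]{Le}
C.~Lecouvey,
Schensted-type correspondence, plactic monoid, and jeu de taquin for type $C_n$,
J. Algebra {\bf 247} (2002) 295--331; arXiv:math/0201041.

\bibitem[Li]{Li}
P.~Littelmann,
A plactic algebra for semisimple Lie algebras,
Adv. Math. {\bf 124} (1996) 312--331.

\bibitem[NS]{NS}
S.~Naito and D.~Sagaki,
Construction of perfect crystals conjecturally corresponding to
Kirillov--Reshetikhin modules over twisted quantum affine algebras,
Commun. Math. Phys. {\bf 263} (2006) 749--787; arXiv:math/0503287.

\bibitem[NY]{NY}
A.~Nakayashiki and Y.~Yamada,
Kostka polynomials and energy functions in solvable lattice models,
Selecta Math. (N.S.) {\bf 3} (1997) 547--599.

\bibitem[OSS]{OSS}
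M.~Okado, A.~Schilling and M.~Shimozono,
Virtual crystals and Kleber's algorithm,
Commun. Math. Phys. {\bf 238} (2003) 187--209; arXiv:math/0209082.

\end{thebibliography}

\end{document}
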